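\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\etr}[1]{\mathrm{etr}\left(#1\right)}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\normalsize\textbf{HERMITE COEFFICIENTS OF GAUSSIAN DETERMINANTS\\ FROM THE HEAT EQUATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a matrix with i.i.d.\ centred Gaussian rows. Notarnicola computed the coefficients of $\det(XX^T)^{1/2}$ along the matrix-variate Hermite polynomials and expressed them through an intrinsic volume of an ellipsoid. We give a short proof, which consists in differentiating the scaling law of the determinant. It needs neither Laguerre polynomials nor integration over the cone of positive-definite matrices, and it replaces the alternating sum in the original formula by a single product. We also show that the associated Hermite series represents the determinant only when $X$ is square or its rows are isotropic, and we give a chaos expansion that is valid for every covariance.
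\end{abstract}

\paragraph{Notation.} Throughout, $1\le \ell\le n$ are integers. A random matrix is \textit{standard} if its entries are i.i.d.\ standard normal. The letter $Z$ denotes a standard $\ell\times n$ matrix and $\phi$ its density. We set $\etr{A}:=e^{\mathrm{tr}(A)}$, $\Gamma_\ell(a):=\pi^{\ell(\ell-1)/4}\prod_{i=1}^{\ell}\Gamma(a-\frac{i-1}{2})$, and
\[
F(x):=\det(xx^T)^{1/2},\qquad x\in\R^{\ell\times n}.
\]
The unit ball of $\R^j$ is $\mathbb{B}_j$, and its volume is $\omega_j=\pi^{j/2}/\Gamma(1+j/2)$. Results of \cite{Not23} are quoted from its arXiv version of September 2021.

\section{Introduction}
The function $F$, evaluated at the Jacobian matrix of a Gaussian field, enters the integral representation of nodal volumes and related geometric quantities. Its Wiener chaos expansion is therefore a basic tool for the study of their fluctuations. Suppose that the rows of $X$ are independent centred Gaussian vectors with covariance $\Sigma$. Then $\E{F(X)}$ is a multiple of the $\ell$-th intrinsic volume of the ellipsoid associated with $\Sigma$; see Kabluchko and Zaporozhets \cite{KZ14}. The main result of Notarnicola \cite[Theorems 3.5 and 3.6]{Not23} extends this formula to all matrix-Hermite coefficients of $F(X)$.

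The proof in \cite{Not23} first converts Hermite polynomials into Laguerre polynomials of matrix argument. It then uses the joint, marginal and conditional densities of the polar factors of $X$, evaluates a Laplace transform of Laguerre polynomials on the positive-definite cone, and compares the remaining Stiefel integral with Kubota's formula. We know of no other proof for general $\ell$ and $\Sigma$. Our contributions are the following.

\begin{enumerate}[label=\textbf{(\alph*)}]
\item We read off all the coefficients from the evident identity
\[
\E{F(S^{1/2}X)}=\det(S)^{1/2}\,\E{F(X)},
\]
where $S$ is a positive-definite $\ell\times\ell$ matrix. By the heat equation, they are derivatives of the left-hand side at $S=\Id_\ell$. Up to normalisation, each of them is thus $\E{F(X)}$ times a derivative of $\det(S)^{1/2}$ (Proposition \ref{Hom}). This explains why one and the same intrinsic volume appears at every order, and it gives all the coefficient formulae of \cite[Theorems 3.5 and 3.6]{Not23} for all $\ell$, $n$ and $\Sigma$ (Theorem \ref{Main}).

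\item In \cite[Theorem 3.5]{Not23} it is also asserted that $F(X)$ is the sum of its matrix-Hermite series. This assertion needs a correction. We compute the sum, and find that it equals $F(X)$ exactly when $\ell=n$ or $\Sigma$ is a multiple of the identity. Proposition \ref{Full} gives the chaos expansion of $F(X)$ for every $\Sigma$, by extending to all $\ell$ the spherical averaging used by Stecconi and Todino \cite{ST25} for $\ell=1$.
\end{enumerate}

Section \ref{Prel} collects the definitions and the classical facts that we use. The substantial ones are the integral formula \eqref{Zon} for zonal polynomials, Kubota's formula, and, only for summing the series, the orthogonality of the Hermite polynomials. The results are stated in Section \ref{Res} and proved in Section \ref{Proofs}.

\section{Preliminaries}\label{Prel}
\subsection{Zonal polynomials and matrix-variate Hermite polynomials}
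\underline{\textit{Zonal polynomials.}} We write $\kappa\vdash k$ when $\kappa=(k_1,\ldots,k_\ell)$ consists of integers $k_1\ge\dots\ge k_\ell\ge0$ with sum $k$, and we put $k_{\ell+1}=0$. For a symmetric $\ell\times\ell$ matrix $S$ with upper-left $j\times j$ blocks $S_{[j]}$, and for $a\in\R$, let
\[
\Delta_\kappa(S):=\prod_{j=1}^{\ell}\det(S_{[j]})^{k_j-k_{j+1}},\qquad
(a)_\kappa:=\prod_{j=1}^{\ell}\Big(a-\frac{j-1}{2}\Big)_{k_j},
\]
where $(a)_r=a(a+1)\cdots(a+r-1)$. The zonal polynomial $C_\kappa$ is given by
\begin{equation}\label{Zon}
C_\kappa(S)=C_\kappa(\Id_\ell)\int_{O(\ell)}\Delta_\kappa(QSQ^T)\,dQ,
\end{equation}
where $dQ$ is the Haar probability measure (see \cite[Chapter XI]{FK94}, where this average serves as the definition, or \cite[Section 3.3]{Tak84}). The value of $C_\kappa(\Id_\ell)>0$ will play no role. The $C_\kappa$ with $\kappa\vdash k$ form a basis of the homogeneous symmetric polynomials of degree $k$ in the eigenvalues of $S$. The generalized binomial coefficients are defined by
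\begin{equation}\label{Bin}
\frac{C_\kappa(\Id_\ell+S)}{C_\kappa(\Id_\ell)}=\sum_{s=0}^k\sum_{\sigma\vdash s}\binom{\kappa}{\sigma}\frac{C_\sigma(S)}{C_\sigma(\Id_\ell)}.
\end{equation}

\noindent\underline{\textit{Hermite polynomials.}} Let $\partial$ be the $\ell\times n$ matrix with entries $\partial/\partial x_{ij}$. The polynomials $H_\kappa=H_\kappa^{(\ell,n)}$ are defined by the Rodrigues formula \cite[Eq.~(4.9)]{Chi92}
\begin{equation}\label{Rod}
H_\kappa\,\phi=4^{-k}\Big(\frac n2\Big)_\kappa^{-1}C_\kappa(\partial\partial^T)\,\phi,\qquad \kappa\vdash k.
\end{equation}
Only derivatives of order $2k$ occur here, so $H_\kappa(Z)$ belongs to the Wiener chaos of order $2k$. The variables $H_\kappa(Z)$ are pairwise orthogonal, with second moments
\begin{equation}\label{Norm}
c(\kappa):=4^{-k}\Big(\frac n2\Big)_\kappa^{-1}k!\,C_\kappa(\Id_\ell);
\end{equation}
see \cite[Corollary 3]{Hay69}. Their closed span consists of all square-integrable functions of the spectrum of $ZZ^T$. The routine verification of this last fact is in Appendix \ref{App}.

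\subsection{Factorizations of a standard Gaussian matrix}\label{Fact}
The Stiefel manifold $O(n,\ell)=\{U\in\R^{\ell\times n}:UU^T=\Id_\ell\}$ carries a unique probability measure $\tilde\mu$ invariant under right multiplication by $O(n)$. By uniqueness, $\tilde\mu$ is also invariant under left multiplication by $O(\ell)$. Consider the Gram--Schmidt (or Bartlett) and polar factorizations
\[
Z=TU=(ZZ^T)^{1/2}W,\qquad U,W\in O(n,\ell),
\]
where $T$ is lower triangular with positive diagonal entries $t_1,\ldots,t_\ell$. For $P\in O(n)$, replacing $Z$ by $ZP$ preserves its law, leaves $T$ unchanged, and multiplies $U$ and $W$ by $P$. Hence \textit{each of $U$ and $W$ has law $\tilde\mu$ and is independent of $T$}, and so of $ZZ^T=TT^T$.

The entry $t_i$ is the distance from the $i$-th row of $Z$ to the span of the previous rows. The $t_i$ are therefore independent, and $t_i$ has the $\chi_{n-i+1}$ distribution. Recall that $\E{(\chi_j^2/2)^r}=(j/2)_r$ and
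\[
\E{\chi_j}=\sqrt2\,\frac{\Gamma(\frac{j+1}2)}{\Gamma(\frac j2)}=\frac{j\,\omega_j}{\sqrt{2\pi}\,\omega_{j-1}}.
\]
Since $\Delta_\kappa(ZZ^T)=\prod_i t_i^{2k_i}$ and $F(Z)=\prod_i t_i$, we obtain
\begin{gather}
\E{\Delta_\kappa(ZZ^T/2)}=\Big(\frac n2\Big)_\kappa,\label{Mom}\\
m_{\ell,n}:=\E{F(Z)}=2^{\ell/2}\frac{\Gamma_\ell(\frac{n+1}2)}{\Gamma_\ell(\frac n2)}
=\frac{n!}{(n-\ell)!}\,\frac{\omega_n}{(2\pi)^{\ell/2}\,\omega_{n-\ell}}.\label{Mean}
\end{gather}
Finally, for $\alpha\ge0$ and a positive-definite $\ell\times\ell$ matrix $S$, the linear substitution $y=S^{1/2}x$ gives
\begin{equation}\label{Scal}
\E{F(Z)^\alpha\,\etr{-\tfrac12(S-\Id_\ell)ZZ^T}}=\int F(x)^\alpha\phi(S^{1/2}x)\,dx=\det(S)^{-\frac{n+\alpha}2}\,\E{F(Z)^\alpha}.
\end{equation}

\subsection{Intrinsic volumes of ellipsoids}
For a convex body $K\subset\R^n$, the $\ell$-th intrinsic volume satisfies
\begin{equation}\label{Kub}
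V_\ell(K)=\binom n\ell\frac{\omega_n}{\omega_\ell\,\omega_{n-\ell}}\int_{O(n,\ell)}\mathrm{vol}_\ell(UK)\,\tilde\mu(dU)
=\binom n\ell\frac{V(K[\ell],\mathbb{B}_n[n-\ell])}{\omega_{n-\ell}},
\end{equation}
where $V(K[\ell],\mathbb{B}_n[n-\ell])$ is the mixed volume of $\ell$ copies of $K$ and $n-\ell$ copies of $\mathbb{B}_n$; see \cite[Eqs.~(6.11) and (14.18)]{SW08}. The first equality is Kubota's formula. For a positive-definite $n\times n$ matrix $\Sigma$, let $\mathcal{E}_\Sigma:=\Sigma^{1/2}\mathbb{B}_n$. Then $U\mathcal{E}_\Sigma=(U\Sigma U^T)^{1/2}\mathbb{B}_\ell$ has volume $\omega_\ell\det(U\Sigma U^T)^{1/2}$.

\section{Main results}\label{Res}
\subsection{Hermite coefficients of Gaussian determinants}\label{Res1}
The only feature of the determinant that matters for its coefficients is homogeneity.

\begin{Prop}\label{Hom}
Let $\alpha\ge0$, and let $f:\R^{\ell\times n}\to\R$ be a measurable function of polynomial growth such that $f(Ax)=|\det A|^\alpha f(x)$ for all $A\in\mathrm{GL}_\ell(\R)$ and all $x$. Then, for every $\kappa\vdash k$,
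\[
c(\kappa)^{-1}\,\E{f(Z)H_\kappa(Z)}=\frac{(-2)^k}{k!}\Big(-\frac\alpha2\Big)_\kappa\,\E{f(Z)}.
\]
\end{Prop}

Now fix a positive-definite symmetric matrix $\Sigma\in\R^{n\times n}$. Let $X=Z\Sigma^{1/2}$, so that the rows of $X$ are i.i.d.\ centred Gaussian vectors with covariance $\Sigma$. The variable $F(X)$ is a function of the spectrum of $XX^T$, and it is square-integrable because $F^2$ is a polynomial. We keep the normalisation of \cite{Not23}:
\[
H_\kappa(X;\Sigma):=\det(\Sigma)^{\ell k}H_\kappa(X\Sigma^{-1/2}),\qquad
\widehat F(\kappa;\Sigma):=\frac{\E{F(X)H_\kappa(X;\Sigma)}}{\det(\Sigma)^{2\ell k}\,c(\kappa)}.
\]

\begin{Thm}\label{Main}
The following hold for all $1\le\ell\le n$ and all positive-definite $\Sigma$.
\begin{enumerate}[label=\rm(\roman*)]
\item (Coefficients) For every $\kappa\vdash k$, we have $\widehat F(\kappa;\Sigma)=\det(\Sigma)^{-\ell k}\,b_\kappa\,\E{F(X)}$, where
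\begin{equation}\label{bk}
b_\kappa:=\frac{(-2)^k}{k!}\Big(-\frac12\Big)_\kappa
=\frac{(-2)^k}{k!}\Big(\frac n2\Big)_\kappa\sum_{s=0}^k\sum_{\sigma\vdash s}\binom\kappa\sigma(-1)^s\frac{(\frac{n+1}2)_\sigma}{(\frac n2)_\sigma}.
\end{equation}
\item (Geometric factor) We have
\begin{align}
\E{F(X)}&=\det(\Sigma)^{-\ell/2}\,2^{\ell/2}\frac{\Gamma_\ell(\frac{n+1}2)}{\Gamma_\ell(\frac n2)}\int_{O(n,\ell)}\det(U\Sigma^{-1}U^T)^{-\frac{n+1}2}\,\tilde\mu(dU)\label{Sti}\\
&=\frac{\ell!}{(2\pi)^{\ell/2}}\,V_\ell(\mathcal{E}_\Sigma)
=\frac{n!}{(n-\ell)!}\,\frac{V(\mathcal{E}_\Sigma[\ell],\mathbb{B}_n[n-\ell])}{(2\pi)^{\ell/2}\,\omega_{n-\ell}}.\label{Vol}
\end{align}
\item (Sum of the series) With convergence in $L^2$,
\begin{equation}\label{Sum}
\sum_{k\ge0}\sum_{\kappa\vdash k}\widehat F(\kappa;\Sigma)H_\kappa(X;\Sigma)=\frac{\E{F(X)}}{m_{\ell,n}}\,\det(X\Sigma^{-1}X^T)^{1/2}.
\end{equation}
This equals $F(X)$ almost surely if and only if $\ell=n$ or $\Sigma$ is a multiple of $\Id_n$.
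\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}[label=\textbf{(\alph*)}]
\item Part (i) together with \eqref{Sti} is the coefficient formula of \cite[Theorem 3.5]{Not23}. Part (i) together with \eqref{Vol} is \cite[Theorem 3.6]{Not23}. In the latter statement, $(n)_\ell$ is to be read as $n!/(n-\ell)!$, and the factor $(2\pi)^{n\ell/2}$ in the last display is a misprint for $(2\pi)^{\ell/2}$.
\item The restriction in (iii) is already visible for $\ell=1$, $n=2$ and $\Sigma=\diag(1,4)$. Every term of the series is then a function of $X_1^2+X_2^2/4$, whereas $F(X)=(X_1^2+X_2^2)^{1/2}$ is not.
\item In \cite{Not23}, the passage from \eqref{Sti} to \eqref{Vol} relies on the relation $\det(U\Sigma^{-1}U^T)^{-1}=\det(U\Sigma U^T)$. This relation fails for $U=(1,1)/\sqrt2$ in the example above. We avoid that step by computing $\E{F(X)}$ in two ways.
\end{enumerate}
\end{Rem}

\subsection{The chaos expansion for an arbitrary covariance}\label{Res2}
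The same numbers $b_\kappa$ give the expansion of $F(X)$ in all cases. For $U\in O(n,\ell)$, set
\[
Y_U:=XU^T(U\Sigma U^T)^{-1/2},
\]
which is a standard $\ell\times\ell$ matrix. The case $\ell=1$ of the next statement is due to Stecconi and Todino \cite{ST25}.

\begin{Prop}\label{Full}
For every positive-definite $\Sigma$, we have in $L^2$
\[
F(X)=m_{\ell,n}\sum_{k\ge0}\sum_{\kappa\vdash k}b_\kappa\int_{O(n,\ell)}\det(U\Sigma U^T)^{1/2}\,H_\kappa^{(\ell,\ell)}(Y_U)\,\tilde\mu(dU).
\]
The term of index $k$ is the projection of $F(X)$ onto the Wiener chaos of order $2k$.
\end{Prop}

\section{Proofs of main results}\label{Proofs}
\subsection{Proofs of Section \ref{Res1}}
\subsubsection*{Two classical identities}
Let $D$ be the symmetric matrix of operators $\frac{1+\delta_{ij}}2\,\partial/\partial S_{ij}$, acting on functions of a symmetric $\ell\times\ell$ matrix $S$. For every symmetric $B$,
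\begin{equation}\label{Symb}
C_\kappa(D)\,\etr{SB}=C_\kappa(B)\,\etr{SB}.
\end{equation}
Below we differentiate under integral signs for $S$ near $\Id_\ell$. This is legitimate because each derivative of each integrand is bounded there by a polynomial times a fixed Gaussian function.

Both identities in the next lemma are known. The first is of Cayley type (see \cite[Chapters VII and XI]{FK94}). The second is the zonal Chu--Vandermonde formula, and serves only to put $b_\kappa$ in the form given in \cite{Not23}. We derive them from \eqref{Mom} by the usual Wishart and beta moment arguments (compare \cite[Chapter 7]{Mui82}).

\begin{Lem}\label{Two}
For $\kappa\vdash k$, $a\in\R$ and $c>(\ell-1)/2$,
\begin{gather}
C_\kappa(D)\det(S)^{-a}\big|_{S=\Id_\ell}=(-1)^k(a)_\kappa\,C_\kappa(\Id_\ell),\label{Cay}\\
\sum_{s=0}^k\sum_{\sigma\vdash s}\binom\kappa\sigma(-1)^s\frac{(a)_\sigma}{(c)_\sigma}=\frac{(c-a)_\kappa}{(c)_\kappa}.\label{Chu}
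\end{gather}
\end{Lem}

\begin{proof}
Apply $C_\kappa(D)$ at $S=\Id_\ell$ to \eqref{Scal} with $\alpha=0$. This shows that, for $a=n/2$, the left-hand side of \eqref{Cay} is $\E{C_\kappa(-ZZ^T/2)}$. As $QZ$ has the law of $Z$ for $Q\in O(\ell)$, this expectation equals $(-1)^k(n/2)_\kappa C_\kappa(\Id_\ell)$ by \eqref{Zon} and \eqref{Mom}. The integer $n\ge\ell$ is arbitrary, and both sides of \eqref{Cay} are polynomials in $a$, so \eqref{Cay} holds for all $a$.

For \eqref{Chu}, take integers $p_1,p_2\ge\ell$. Write the Gram--Schmidt factorization of a standard $\ell\times(p_1+p_2)$ matrix as $(Z_1,Z_2)=T(U_1,U_2)$, with blocks of widths $p_1$ and $p_2$. The matrices $B_j:=U_jU_j^T$ are independent of $T$, their laws are invariant under conjugation by $O(\ell)$, and $B_1+B_2=\Id_\ell$. Since $T$ is lower triangular, $\Delta_\sigma(Z_jZ_j^T)=\Delta_\sigma(TT^T)\Delta_\sigma(B_j)$ for every partition $\sigma$. Hence \eqref{Zon} and \eqref{Mom} give
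\[
\frac{\E{C_\sigma(B_j)}}{C_\sigma(\Id_\ell)}=\E{\Delta_\sigma(B_j)}=\frac{(p_j/2)_\sigma}{((p_1+p_2)/2)_\sigma}.
\]
Taking expectations in \eqref{Bin} with $S=-B_1$ proves \eqref{Chu} for $(a,c-a)=(p_1/2,p_2/2)$. These points form a product of two infinite sets and both sides are rational functions, so \eqref{Chu} holds in general.
\end{proof}

\subsubsection*{Proof of Proposition \ref{Hom}}
For positive-definite $S$, let $\phi_S$ be the density of $S^{1/2}Z$. The homogeneity of $f$ gives
\begin{equation}\label{Key}
\int f(x)\phi_S(x)\,dx=\E{f(S^{1/2}Z)}=\det(S)^{\alpha/2}\,\E{f(Z)}.
\end{equation}
We now trade derivatives in the covariance for derivatives in space, a device familiar from Plackett \cite{Pla54} and Price \cite{Pri58}. By Fourier inversion,
\[
\phi_S(x)=(2\pi)^{-\ell n}\int_{\R^{\ell\times n}}\etr{ixy^T-\tfrac12Syy^T}\,dy.
\]
Each of the operators $C_\kappa(\partial\partial^T)$ and $2^kC_\kappa(D)$ multiplies the integrand by $C_\kappa(-yy^T)$, the second one by \eqref{Symb}. We thus have the heat equation
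\[
C_\kappa(\partial\partial^T)\,\phi_S=2^kC_\kappa(D)\,\phi_S.
\]
Apply $2^kC_\kappa(D)$ to \eqref{Key} at $S=\Id_\ell$, and use \eqref{Cay} with $a=-\alpha/2$:
\[
\int f(x)\,C_\kappa(\partial\partial^T)\phi(x)\,dx=(-2)^k\Big(-\frac\alpha2\Big)_\kappa C_\kappa(\Id_\ell)\,\E{f(Z)}.
\]
By \eqref{Rod} and \eqref{Norm}, the left-hand side equals $k!\,C_\kappa(\Id_\ell)\,c(\kappa)^{-1}\,\E{f(Z)H_\kappa(Z)}$. \qed

\subsubsection*{Proof of Theorem \ref{Main}}
\underline{\textit{Coefficients.}} The function $f(x):=F(x\Sigma^{1/2})$ satisfies the assumptions of Proposition \ref{Hom} with $\alpha=1$, and by definition
\[
\widehat F(\kappa;\Sigma)=\det(\Sigma)^{-\ell k}\,c(\kappa)^{-1}\,\E{f(Z)H_\kappa(Z)}.
\]
This gives the formula in (i). The second equality in \eqref{bk} is \eqref{Chu} with $a=(n+1)/2$ and $c=n/2$.

\medskip
\noindent\underline{\textit{Geometric factor.}} The polar factorization $Z=(ZZ^T)^{1/2}W$ yields
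\begin{equation}\label{Split}
F(X)=F(Z)\,\det(W\Sigma W^T)^{1/2}=F(Z)\,\frac{\mathrm{vol}_\ell(W\mathcal{E}_\Sigma)}{\omega_\ell}.
\end{equation}
(A factorization of this kind is used for random simplices in \cite{GGZ19}.) The two factors are independent, so \eqref{Kub} and \eqref{Mean} give
\[
\E{F(X)}=m_{\ell,n}\binom n\ell^{-1}\frac{\omega_{n-\ell}}{\omega_n}\,V_\ell(\mathcal{E}_\Sigma)=\frac{\ell!}{(2\pi)^{\ell/2}}\,V_\ell(\mathcal{E}_\Sigma).
\]
With the second equality in \eqref{Kub}, this proves that $\E{F(X)}$ is given by \eqref{Vol}.

On the other hand, $X$ has density $\det(\Sigma)^{-\ell/2}\,\etr{-\frac12x(\Sigma^{-1}-\Id_n)x^T}\phi(x)$. Using the polar factorization of $Z$ and the cyclicity of the trace, we get
\[
\E{F(X)}=\det(\Sigma)^{-\ell/2}\,\E{F(Z)\,\etr{-\tfrac12(W\Sigma^{-1}W^T-\Id_\ell)ZZ^T}}.
\]
Condition on $W$, which is independent of $ZZ^T$, and apply \eqref{Scal} with $\alpha=1$ and $S=W\Sigma^{-1}W^T$. The right-hand side becomes
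\[
\det(\Sigma)^{-\ell/2}\,m_{\ell,n}\,\E{\det(W\Sigma^{-1}W^T)^{-\frac{n+1}2}},
\]
which is \eqref{Sti}.

\medskip
\noindent\underline{\textit{Sum of the series.}} The variable $F(Z)$ is a square-integrable function of the spectrum of $ZZ^T$, so it is the sum of its Hermite series. By (i) with $\Sigma=\Id_n$,
\begin{equation}\label{Iso}
F(Z)=m_{\ell,n}\sum_{k\ge0}\sum_{\kappa\vdash k}b_\kappa H_\kappa(Z).
\end{equation}
For general $\Sigma$, part (i) gives $\widehat F(\kappa;\Sigma)H_\kappa(X;\Sigma)=\E{F(X)}\,b_\kappa H_\kappa(Z)$, and \eqref{Sum} follows.

By \eqref{Split}, this sum equals $F(X)$ almost surely if and only if $\det(W\Sigma W^T)$ is almost surely constant. By continuity, this means that $U\mapsto\det(U\Sigma U^T)$ is constant on $O(n,\ell)$. That is clearly so when $\ell=n$ or $\Sigma$ is a multiple of $\Id_n$. Conversely, suppose that the function is constant and that $\ell<n$. Take any two vectors of an orthonormal eigenbasis of $\Sigma$, and complete each to an $\ell$-frame by the same $\ell-1$ other basis vectors. Comparing the two determinants shows that the two eigenvalues coincide, so $\Sigma$ is a multiple of $\Id_n$. \qed

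\subsection{Proofs of Section \ref{Res2}}
\subsubsection*{Proof of Proposition \ref{Full}}
Write a matrix $x$ of rank $\ell$ as $(xx^T)^{1/2}w$ with $w\in O(n,\ell)$. Then $|\det(xU^T)|=F(x)|\det(wU^T)|$, and by invariance the $\tilde\mu$-integral of the last factor does not depend on $w$. Hence
\[
F(x)=\frac{m_{\ell,n}}{m_{\ell,\ell}}\int_{O(n,\ell)}|\det(xU^T)|\,\tilde\mu(dU).
\]
The constant is found by taking expectations at $x=Z$, since $ZU^T$ is a standard $\ell\times\ell$ matrix.

Now put $x=X$, write $|\det(XU^T)|=\det(U\Sigma U^T)^{1/2}|\det Y_U|$, and expand $|\det Y_U|$ by \eqref{Iso} with $n=\ell$. The $L^2$-norms of the remainders do not depend on $U$, and $\det(U\Sigma U^T)$ is bounded. By Minkowski's inequality, we may therefore integrate term by term. Finally, $Y_U$ is standard and linear in $X$, so $H_\kappa^{(\ell,\ell)}(Y_U)$ lies in the chaos of order $2k$ of $X$. The same is then true of the term of index $k$. \qed

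\appendix
\section{Completeness of the Hermite system}\label{App}
By the singular value decomposition, the functions of the spectrum of $xx^T$ are exactly those invariant under $x\mapsto QxP$ for $Q\in O(\ell)$ and $P\in O(n)$. Polynomials are dense in $L^2(\phi)$ and averaging over this group is a contraction, so invariant polynomials are dense among invariant functions.

An invariant polynomial is determined by its values at the matrices $(\diag(d_1,\ldots,d_\ell),0)$, where it is symmetric and even in each $d_i$. It is thus a symmetric polynomial in the eigenvalues of $xx^T$, and hence a linear combination of the $C_\kappa(xx^T)$. By \eqref{Rod}, $H_\kappa$ is an invariant polynomial whose part of highest degree is a non-zero multiple of $C_\kappa(xx^T)$. By induction on the degree, the $H_\kappa$ span all invariant polynomials. \qed

\end{document}
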